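\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ricci}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\PP}{\mathcal{P}^{\psi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title[Rapid polynomial approximation by extension]
{Rapid polynomial approximation on Stein manifolds by extension to a
Hartogs domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract.}
We give a short proof of Sn\ae bjarnarson's version of the
Bernstein--Walsh--Siciak theorem for Stein manifolds. The function to be
approximated is extended from a slice of a Hartogs domain to the whole
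domain. The Taylor coefficients of the extension in the fibre variable are
polynomials, and Cauchy's inequalities give the rate of approximation. The
same estimate yields his version of Winiarski's theorem.\par}

\section{Introduction}

By the Runge--Oka--Weil theorem, a function $f$ holomorphic near a
polynomially convex compact set $K\subset\C^N$ is a uniform limit of
polynomials on $K$. Siciak \cite{Sic62} determined the speed of convergence.
Write $d_K(f,\mathcal P_n)$ for the uniform distance on $K$ from $f$ to the
polynomials of degree at most $n$, and suppose that the extremal function
$V_K$ is continuous. Then, for $L>1$,
\begin{equation}\label{siciak}
 \limsup_{n\to\infty}d_K(f,\mathcal P_n)^{1/n}\le L^{-1}
\end{equation}
holds exactly when $f|_K$ has a holomorphic extension to $\{V_K<\log L\}$.
Winiarski \cite{Win70} found a corresponding description of the order and
type of an entire function.

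On a Stein manifold $X$, polynomials can be defined by their growth relative
to a plurisubharmonic (psh) exhaustion function $\psi$. Zeriahi
\cite{Zer91,Zer96} developed this theory and carried both theorems over to
affine algebraic varieties. Some hypothesis on $\psi$ is needed, since Aytuna
and Sadullaev \cite{AS16} found a parabolic manifold whose only polynomials
are the constants. Sadullaev and Atamuratov \cite{SA24} treat regularly
parabolic manifolds, where a large supply of polynomials is part of the
hypothesis. Sn\ae bjarnarson \cite{Sn} assumes instead a Ricci curvature
bound and a mean value inequality for the metric
$\frac i2\partial\dbar e^\psi$. His proof cuts off $f$ on $X$ and solves one
$\dbar$-equation for each degree. That method is also used in the later work
\cite{MSS} on $\C^N$.

In this paper we give a simpler proof of the main theorem of \cite{Sn}, with
the same hypotheses and conclusion. For a psh function $\varphi\ge0$, the set
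$\{\varphi<\log R\}$ is the slice $w=1/R$ of the Hartogs domain
\begin{equation}\label{omega}
 \Omega=\{(z,w)\in X\times\C:\ |w|<e^{-\varphi(z)}\}.
\end{equation}
We extend $f$ from this slice to a square integrable holomorphic function
$F=\sum p_n(z)w^n$ on $\Omega$. Parseval's identity bounds the degree of
$p_n$, and Cauchy's inequalities bound its size on $K$. The partial sums of
$f=\sum p_nR^{-n}$ are the required approximants.

Only one $\dbar$-equation is solved. Its data point in the direction
$d\bar w$, so the weight $|w|^2$ supplies all the strict positivity that is
needed, and the only cutoff function lives in the $w$-plane. The Ricci
condition is used once, to choose a volume form on $X$. We therefore do
without four steps of \cite{Sn}: the construction of a complete K\"ahler
metric (Proposition 5.1 there), the estimate of Skoda type (Theorem 5.3), the
perturbation of $\varphi$ with its accompanying limit arguments (Lemma 5.4),
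and the estimate for cutoff functions on $X$ (Lemma 5.6). No result of
\cite{Sn} is used in the proofs. The one substantial tool is the
H\"ormander--Demailly $L^2$ theorem, on which \cite{Sn} also rests.

The ingredients have earlier sources. Lifting $f$ to a domain of higher
dimension and truncating a Taylor series there is Oka's idea. Siciak and
Bloom \cite{Bl89} used it to prove (\ref{siciak}), with a lifting map made of
polynomials already known to approximate $V_K$; see \cite[Section 3]{BL18}. In
our argument the lifting produces the polynomials. Hartogs series were used
by Bremermann \cite{Br56} to approximate psh functions. The decomposition of
the Bergman space of $\Omega$ into weighted spaces is the Forelli--Rudin
construction \cite{Li89}, and Hosono \cite{Hos} has used Hartogs domains in
weighted extension problems. Lemma \ref{extension} follows H\"ormander's
method of extension from a hyperplane \cite[Section 4.4]{Ho90}. The passage
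from integral to pointwise growth in Lemma \ref{volume} follows \cite{Sn}.

Section 2 fixes notation and Section 3 contains the statements. Section 4
illustrates the construction, and the proofs are in Section 5.

\section{Preliminaries}

Throughout, $X$ is a Stein manifold of dimension $N$, the function
$\psi:X\to\R$ is a psh exhaustion, and $\psi^+=\max\{\psi,0\}$.

\begin{definition}[\cite{Zer91}]
For $t>0$, the space $\PP_t$ of $\psi$-polynomials of degree at most $t$
consists of the $p\in\mathcal O(X)$ for which $|p|e^{-t\psi^+}$ is bounded.
\end{definition}

We write $\mathcal L_\psi$ for the class of psh functions $\varphi$ on $X$
with $\varphi\le\psi^++C$ for some constant $C$, and $\mathcal L_\psi^+$ for
the subclass where also $\psi\le\varphi^++C$. For $K\subset X$ compact we put
\begin{align*}
 d_K(f,\PP_t)&=\inf\{\|f-p\|_K:\ p\in\PP_t\},\\
 V_{K,\psi}&=\sup\{v\in\mathcal L_\psi:\ v|_K\le0\},
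\end{align*}
where $\|\cdot\|_K$ is the supremum norm. When a function $\varphi$ is given,
$K_L$ denotes the set $\{\varphi<\log L\}$.

A \emph{volume form} on a complex manifold is a measure $\nu$ that equals
$e^{-h}\lambda$ in each chart, with $h$ continuous and $\lambda$ the Lebesgue
measure. The current $\Ric(\nu)=i\partial\dbar h$ is independent of the
chart, and $\Ric(\nu)\ge0$ means that the functions $h$ are psh. The Ricci
form of a K\"ahler metric $\omega$ on an open subset of $X$ is
$\Ric(\omega)=\Ric(\omega^N)$.

\begin{theorem}[H\"ormander \cite{Ho65}, Demailly \cite{De82}]\label{L2}
Let $Y$ be a Stein manifold, $\nu$ a volume form on $Y$ with $\Ric(\nu)\ge0$,
and $v$ a smooth psh function on $Y$. Let $g$ be a smooth $\dbar$-closed
$(0,1)$-form such that $i\bar g\wedge g\le H\,i\partial\dbar v$, where
$H\ge0$ is continuous and $\int_YHe^{-v}d\nu<\infty$. Then there is a smooth
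function $u$ with $\dbar u=g$ and
\[
 \int_Y|u|^2e^{-v}\,d\nu\le\int_YHe^{-v}\,d\nu .
\]
\end{theorem}

This is \cite[Th\'eor\`eme 5.1]{De82} for the anticanonical bundle with the
metric $e^{-v}\nu$. It is often quoted for strictly psh $v$ only. The form
above follows from that case by adding to $v$ a small multiple of a smooth
strictly psh function $v_0\ge0$ and taking a weak limit.

\section{Results}

We assume from now on that $\omega=\frac i2\partial\dbar e^\psi$ is smooth
and strictly positive outside a compact set $S$, and we write $B(z,\delta)$
for its geodesic balls. The two hypotheses on $\psi$ are those of \cite{Sn}.

\begin{definition}\label{hyp}
\begin{enumerate}[(i)]
\item The function $\psi$ is \emph{Ricci compensable} if there are a constant
$A>0$ and a continuous psh function $\theta$ on $X$, strictly psh near $S$,
such that $|\theta|\le A(\psi^++1)$ on $X$ and
\[
 \tfrac i2\partial\dbar\theta+\Ric(\omega)\ge0\qquad\text{on }X\setminus S.
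\]
\item The function $\psi$ \emph{induces an integral estimate} if for each
$\delta>0$ there is $A>0$ such that
\[
 |p(z)|^2\le e^{A(\psi^+(z)+1)}\int_{B(z,\delta)\setminus S}|p|^2\,\omega^N
\]
whenever $z\in X\setminus S$ and $p$ is holomorphic near
$\overline{B}(z,\delta)$.
\end{enumerate}
\end{definition}

The main theorem is \cite[Theorem 3.2]{Sn}.

\begin{theorem}\label{main}
Suppose that $\psi$ is Ricci compensable and induces an integral estimate.
Let $K\subset X$ be compact, and let $\varphi\in\mathcal L_\psi^+$ be
continuous with $\varphi|_K\le0$. If $1<L<\infty$ and $f\in\mathcal O(K_L)$,
then
\begin{equation}\label{rate}
 \limsup_{t\to\infty}d_K(f,\PP_t)^{1/t}\le L^{-1}.
\end{equation}
\end{theorem}

For entire functions of finite type we obtain the following.

\begin{theorem}\label{winiarski}
Let $\psi$, $K$ and $\varphi$ be as in Theorem \ref{main}, and let
$\varrho>0$ and $\sigma\ge0$. Suppose that
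\begin{equation}\label{vol}
 \log^+\int_{\{\psi<\log L\}\setminus S}\omega^N=o(L^\varrho),
 \qquad L\to\infty.
\end{equation}
If $f\in\mathcal O(X)$ satisfies
\begin{equation}\label{type}
 \limsup_{L\to\infty}L^{-\varrho}\log\|f\|_{\{\varphi\le\log L\}}\le\sigma,
\end{equation}
then
\begin{equation}\label{wrate}
 \limsup_{t\to\infty}t^{1/\varrho}d_K(f,\PP_t)^{1/t}
 \le(e\sigma\varrho)^{1/\varrho}.
\end{equation}
\end{theorem}

In \cite[Theorem 3.4]{Sn} the left side of (\ref{vol}) is assumed to be
$O(L^r)$ for every $r>0$, which implies (\ref{vol}). The order condition
stated there is a consequence of (\ref{type}).

The converses of both theorems come from a classical telescoping argument.
We include them for completeness and claim no novelty for their proof.

\begin{proposition}\label{converse}
Suppose that $\varphi=V_{K,\psi}$ is finite and continuous, and let
$f:K\to\C$. If $f$ satisfies (\ref{rate}) with $L>1$, then it extends
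holomorphically to $K_L$. If it satisfies (\ref{wrate}), then it extends to
an entire function satisfying (\ref{type}).
\end{proposition}

Theorems \ref{main} and \ref{winiarski} are read off from one inequality.

\begin{theorem}\label{estimate}
Suppose that $\psi$ is Ricci compensable and induces an integral estimate.
Then there are constants $c,l>0$ and a volume form $\mu$ on $X$, equal to
$e^{-c\theta}\omega^N$ outside a compact set, with the following property.
Given a compact set $K$, a continuous $\varphi\in\mathcal L_\psi$ with
$\varphi|_K\le0$, and $R_0>1$, there is a constant $M$ such that
\begin{equation}\label{bound}
 d_K(f,\PP_t)\le\frac{M\,LR^2}{(L-R)(R-R_0)}\,
 \|f\|_{L^2(K_L,\mu)}\Big(\frac{R_0}{R}\Big)^{t-l}
\end{equation}
whenever $R_0<R<L$, $t>0$ and $f\in\mathcal O(K_L)\cap L^2(K_L,\mu)$.
\end{theorem}

This takes the place of \cite[Theorem 3.5]{Sn}, where the constant is
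expressed through the norm of $\dbar\chi$ for a cutoff function $\chi$ on
$X$. We neither need nor reproduce that expression.

\section{Examples}

\textbf{The unit disc.} Let $X=\C$ and $\varphi=\log^+|z|$, and let
$f=\sum c_jz^j$ be holomorphic for $|z|<L$. Then
$\Omega=\{|w|<1,\ |zw|<1\}$. For $1<R<L$ the function
$F(z,w)=Rw\,f(Rzw)$ is holomorphic and square integrable on $\Omega$, and it
equals $f$ on the slice $w=1/R$. Its coefficients are
$p_{j+1}=c_jR^{j+1}z^j$, so $\sum p_nR^{-n}$ is the Taylor series of $f$.
Lemma \ref{extension} provides a substitute for this formula on a general
manifold.

\medskip
\textbf{Siciak's theorem.} Let $X=\C^N$ and $\psi=\log(1+\|z\|^2)$. The
metric $\omega$ is Euclidean, so Definition \ref{hyp} is satisfied with
$S=\emptyset$ and $\theta=0$, and $\PP_t$ consists of the ordinary
polynomials of degree at most $2t$. If $V_K$ is continuous, then Theorem
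\ref{main}, applied to $\varphi=2V_K$ and $L^2$, gives (\ref{siciak}) for
every $f$ holomorphic on $\{V_K<\log L\}$.

\medskip
Further examples, namely affine algebraic manifolds, $\C^N/\mathbb Z^N$ and
complements of graphs, are worked out in \cite[Section 4]{Sn}.

\section{Proofs}

We begin with two lemmas. The hypotheses on $\psi$ enter the proof of Theorem
\ref{estimate} only through the first.

\begin{lemma}\label{volume}
Suppose that $\psi$ is Ricci compensable and induces an integral estimate.
Then there are $c,k>0$ and a volume form $\mu$ on $X$, equal to
$e^{-c\theta}\omega^N$ outside a compact set, such that $\Ric(\mu)\ge0$ and,
for all $t>0$ and $p\in\mathcal O(X)$,
\[
 \int_X|p|^2e^{-2t\psi^+}d\mu<\infty\quad\Longrightarrow\quad p\in\PP_{t+k}.
\]
\end{lemma}

\begin{proof}
Choose a compact neighborhood $S'$ of $S$ inside the open set where $\theta$
is strictly psh, and a smooth volume form $\mu_0$ on $X$ equal to $\omega^N$
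outside $S'$. Put $\mu=e^{-c\theta}\mu_0$, so that
$\Ric(\mu)=c\,i\partial\dbar\theta+\Ric(\mu_0)$. This is nonnegative outside
$S'$ for $c\ge\frac12$, by Definition \ref{hyp}(i). By compactness it is
nonnegative near $S'$ for large $c$. Fix such a $c$.

Let $r=e^{\psi/2}$. On $X\setminus S$ we have
$\omega\ge\frac i2e^\psi\partial\psi\wedge\dbar\psi
=2i\,\partial r\wedge\dbar r$, and hence $|dr|_\omega\le1$. Suppose that
$r(z)\ge2+\sup_{S'}r$. Then a path of length less than $1$ from $z$ cannot
reach $S'$, and $1\le r\le2r(z)$ along it. So on $B(z,1)$ we have
$\omega^N=e^{c\theta}\mu$ and $\psi^+\le\psi(z)+\log4$. Take $A$ large enough
for both parts of Definition \ref{hyp}, with $\delta=1$. Then
\[
 |p(z)|^2\le e^{A(\psi(z)+1)}\int_{B(z,1)}|p|^2e^{c\theta}d\mu
 \le Ce^{(A+cA+2t)\psi(z)}\int_X|p|^2e^{-2t\psi^+}d\mu,
\]
with $C$ independent of $z$. The remaining points $z$ form a relatively
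compact set, on which $p$ is bounded. Thus $k=(1+c)A/2$ will do.
\end{proof}

In the second lemma $\|\cdot\|_\Omega$ denotes the $L^2$ norm on $\Omega$ for
the measure $\mu\otimes\lambda$.

\begin{lemma}\label{extension}
Let $\mu$ be a volume form on $X$ with $\Ric(\mu)\ge0$, let $\varphi\ge0$ be
continuous and psh, and define $\Omega$ by (\ref{omega}). If $1<R<L$ and
$f\in\mathcal O(K_L)\cap L^2(K_L,\mu)$, then there is
$F\in\mathcal O(\Omega)$ such that $F(z,1/R)=f(z)$ for $z\in K_R$ and
\[
 \|F\|_\Omega\le C_0\,\frac{LR}{L-R}\,\|f\|_{L^2(K_L,\mu)},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The domain $\Omega$ is Stein, being a sublevel set of the continuous psh
function $|w|e^{\varphi(z)}$ on $X\times\C$. Put $a=1/R$ and
$\delta=1/R-1/L$. Fix a smooth function $\chi:\C\to[0,1]$, equal to $1$ near
$0$, with compact support in the unit disc. If $(z,w)\in\Omega$ and
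$|w-a|<\delta$, then $|w|>1/L$, so $z\in K_L$. Therefore
\[
 G(z,w)=f(z)\,\chi\Big(\frac{w-a}{\delta}\Big),
\]
extended by zero, is smooth on $\Omega$. The form $\dbar G/(w-a)$ is smooth
and $\dbar$-closed, and it equals $b\,d\bar w$ for a function $b$ with
$|b|\le C\delta^{-2}|f|$. Here and below $C$ depends only on $\chi$. Both $G$
and $b$ vanish outside $K_L\times\{|w-a|<\delta\}$, so
\[
 \|G\|_\Omega\le C\delta\,\|f\|_{L^2(K_L,\mu)},\qquad
 \|b\|_\Omega\le C\delta^{-1}\|f\|_{L^2(K_L,\mu)}.
\]
Apply Theorem \ref{L2} on $\Omega$ with $\nu=\mu\otimes\lambda$, $v=|w|^2$
and $H=|b|^2$. Since $|w|<1$ on $\Omega$, we get a smooth $u$ with
$\dbar u=b\,d\bar w$ and $\|u\|_\Omega^2\le e\|b\|_\Omega^2$. The function
$F=G-(w-a)u$ is holomorphic and equals $f$ where $w=a$. It satisfies the
stated bound because $|w-a|<2$ and $\delta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Take $\mu$, $c$ and $k$ from Lemma \ref{volume}, and put $l=k+1$. Replacing
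$\varphi$ by $\varphi^+$ does not change $K_L$, so we may assume that
$\varphi\ge0$. Let $F$ be given by Lemma \ref{extension}. The fibres of
$\Omega$ are discs centred at $0$, so
\[
 F(z,w)=\sum_{n=0}^\infty p_n(z)w^n,\qquad
 p_n=\frac1{n!}\frac{\partial^nF}{\partial w^n}(\cdot,0)\in\mathcal O(X).
\]
Parseval's identity on each fibre gives
\[
 \sum_{n=0}^\infty\frac{\pi}{n+1}\int_X|p_n|^2e^{-2(n+1)\varphi}\,d\mu
 =\|F\|_\Omega^2<\infty .
\]
Since $\varphi-\psi^+$ is bounded above, Lemma \ref{volume} shows that
$p_n\in\PP_{n+l}$.

The set $K\times\{|w|\le1/R_0\}$ is a compact subset of $\Omega$. By the mean
value inequality, $|F|\le C_1\|F\|_\Omega$ on this set, where $C_1$ does not
depend on $f$, $R$ or $L$. Cauchy's inequalities then give
$\|p_n\|_K\le C_1\|F\|_\Omega R_0^n$.

On $K$ we have $f=F(\cdot,1/R)=\sum p_nR^{-n}$, and the terms with $n\le t-l$
belong to $\PP_t$. Hence
\[
 d_K(f,\PP_t)\le C_1\|F\|_\Omega\sum_{n>t-l}\Big(\frac{R_0}{R}\Big)^n
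 \le C_1\|F\|_\Omega\,\frac{R}{R-R_0}\Big(\frac{R_0}{R}\Big)^{t-l}.
\]
This is (\ref{bound}) with $M=C_0C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1<R_0<R<L'<L$. As $\varphi$ is a continuous exhaustion, $K_{L'}$ is
relatively compact in $K_L$, so $f\in L^2(K_{L'},\mu)$. By (\ref{bound}) with
$L'$ in place of $L$, the left side of (\ref{rate}) is at most $R_0/R$. Let
$R_0\to1$ and $R\to L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{winiarski}]
Since $\varphi\in\mathcal L_\psi^+$, we have $\psi<\log L+C$ on $K_L$ for
$L>1$, with $C$ independent of $L$. So $e^{-c\theta}=O(L^{cA})$ on $K_L$, and
(\ref{vol}) gives $\log^+\mu(K_L)=o(L^\varrho)$. Fix $s>\sigma$ and $R_0>1$.
By (\ref{type}), $\|f\|_{L^2(K_L,\mu)}\le e^{sL^\varrho}$ for large $L$. For
large $t$ apply (\ref{bound}) with $L=(t/(s\varrho))^{1/\varrho}$ and
$R=L-1$. This gives
\[
 d_K(f,\PP_t)\le O(L^{2+l})\,e^{t/\varrho}\Big(\frac{R_0}{L-1}\Big)^{t},
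\]
so the left side of (\ref{wrate}) is at most $R_0(es\varrho)^{1/\varrho}$.
Let $R_0\to1$ and $s\to\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Choose $q_n\in\PP_n$ with $\|f-q_n\|_K\le d_K(f,\PP_n)+e^{-n^2}$. The series
$q_1+\sum_{n\ge1}(q_{n+1}-q_n)$ converges to $f$ on $K$. For $r>1$ the
definition of $V_{K,\psi}$ gives
\[
 |q_{n+1}-q_n|\le r^{n+1}\|q_{n+1}-q_n\|_K
 \qquad\text{on }\{\varphi\le\log r\}.
\]
Under (\ref{rate}), the series therefore converges uniformly on this set for
each $r<L$. Under (\ref{wrate}), let $\sigma<s'<s$. The right side is then at
most
\[
 Cr\Big(\frac{es'\varrho r^\varrho}{n}\Big)^{n/\varrho}
 \le Cr\Big(\frac{s'}{s}\Big)^{n/\varrho}e^{sr^\varrho},
\]
where $C$ is independent of $n$ and $r$, and we used $(ex/n)^n\le e^x$ with
$x=s\varrho r^\varrho$. So the sum is entire and is $O(re^{sr^\varrho})$ on
$\{\varphi\le\log r\}$ for every $s>\sigma$. This is (\ref{type}).
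\end{proof}

\end{document}
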